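\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dist}{\operatorname{dist}}

\title{Projective Hilbert modules and countable generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every countably generated Hilbert module over an arbitrary $C^*$-algebra $A$ is shown to be projective, with lifts of the least possible norm. Countability is sharp: an uncountable direct sum of copies of $A$ is projective only when $A$ is an algebra of compact operators. This answers a question of Frank and Paulsen. For separable commutative $A$ we determine all projective Hilbert modules. They are the direct sums of a countably generated module and a module over an ideal of compact operators. The same description holds over separable type~I algebras for modules with $\aleph_1$ generators, and for all modules if the continuum hypothesis is assumed.
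\end{abstract}

\section{Introduction}

Let $A$ be a $C^*$-algebra. In this paper a \emph{map} between $A$-modules is a bounded module map, not necessarily adjointable. A Hilbert $A$-module $H$ is \emph{projective} if every map $\phi:H\to H_1$ factors through every surjective map $s:H_2\to H_1$ of Hilbert $A$-modules.

Frank and Paulsen \cite{FP} proved that all Hilbert modules over an algebra of compact operators are projective. They asked whether any other algebra has this property, and left open whether non-projective Hilbert modules exist at all. Brown and Lin \cite[Theorem 5.6]{BL} proved that countably generated Hilbert modules over a \emph{separable} $C^*$-algebra are projective. For $\sigma$-unital $A$ they obtained lifts when $H_1$ and $H_2$ are also countably generated, and approximate lifts otherwise.

We first remove the hypothesis on the algebra: countably generated Hilbert modules over any $C^*$-algebra are projective, with lifts of optimal norm (Theorem \ref{Tlift}). The hypothesis on the module cannot be removed. If $I$ is uncountable, then $l^2(I,A)$ is projective if and only if $A$ is an algebra of compact operators (Theorem \ref{Tfree}). This settles the question of Frank and Paulsen.

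One would then like to know all the projective modules. Let $A_d$ be the largest ideal of $A$ that is isomorphic to an algebra of compact operators. Call $H$ \emph{essentially countably generated} if $H/HA_d$ is countably generated. Such modules are projective, and it is natural to ask whether a separable algebra has any others. We prove that, for separable $A$, a Hilbert $A$-module $H$ is projective \emph{if and only if} it is essentially countably generated, in each of the following cases:
\begin{enumerate}
\item[(i)] $A$ is commutative (Theorem \ref{Tcomm});
\item[(ii)] $A$ is of type I, and either $H$ has $\aleph_1$ generators or the continuum hypothesis holds (Theorem \ref{TtypeI});
\item[(iii)] $H$ is an orthogonal direct sum of countably generated modules, for instance a module with a standard frame (Corollary \ref{Cframe}).
\end{enumerate}
Only the second alternative in (ii) goes beyond ZFC. We do not settle the question for all separable algebras; see Remark \ref{Ropen}.

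Several ideas come from earlier work. The proof of Theorem \ref{Tlift} adapts the perturbation method of Brown \cite[Section 3]{Br}, whose Theorem 3.11 is the main tool in \cite{BL}. The auxiliary module in Section 3 is a variant of the frameless modules of Li \cite{Li} and of Asadi and Hassanpour-Yakhdani \cite{AH}, and goes back to examples of Dixmier and Douady \cite{DD}. In \cite{AH} the algebras of compact operators are characterized by the existence of frames. Here the frameless module is the domain of the surjection, and the module that fails to be projective is free. The ladders in Section 4 are borrowed from work on Whitehead's problem \cite{EM}.

Section 2 contains the lifting theorem, and Section 3 treats uncountable direct sums. In Section 4 we construct surjections that do not split, by a recursion that uses the optimal norm in the lifting theorem at each step. Sections 5 and 6 apply this construction to type~I algebras and to commutative algebras.

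\section{Countably generated Hilbert modules}

The main result of this section is Theorem \ref{Tlift}.

\begin{df}
Submodules and ideals are always closed. We write $\tilde A$ for $A$ if $A$ is unital, and for its unitization otherwise. Hilbert $A$-modules are also Hilbert $\tilde A$-modules. A map $T$ between Hilbert modules satisfies
\begin{equation}\label{Pa}
\la Tx,Tx\ra\le\|T\|^2\la x,x\ra
\end{equation}
(see \cite{Pa}). If $N$ is a submodule of a Hilbert module $E$, then $\K(N)$ is a hereditary subalgebra of the algebra $\K(E)$ of compact module maps. The complement of its open projection in $\K(E)^{**}$ is the \emph{closed projection of $N$}. A \emph{lift} of a map $\phi:H\to E/N$ is a map $S:H\to E$ with $Sx+N=\phi(x)$ for all $x$.
\end{df}

\begin{lem}\label{Lequiv}
For a Hilbert $A$-module $H$ the following are equivalent.

(1) $H$ is projective.

(2) Every surjective map from a Hilbert $A$-module onto $H$ has a right inverse.

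(3) Every map $\phi:H\to E/N$, where $N\subset E$ are Hilbert $\tilde A$-modules, has a lift.
\end{lem}

\begin{proof}
Clearly (1) implies (2). By the open mapping theorem, (3) implies (1). Assume (2). The Hilbert $A$-module $\{(x,y)\in H\oplus EA:\phi(x)=y+N\}$ maps onto $H$, because each $x\in H$ has the form $x'a$ with $a\in A$. The second coordinate of a right inverse is a lift of $\phi$.
\end{proof}

In particular, projectivity over $A$ and over $\tilde A$ are the same.

\begin{thm}\label{Tlift}
Let $A$ be any $C^*$-algebra and $H$ a countably generated Hilbert $A$-module. Every map $\phi:H\to E/N$ has a lift $S$ with $\|S\|=\|\phi\|$. In particular, $H$ is projective.
\end{thm}

\begin{proof}
We may assume that $A$ is unital and $\|\phi\|=1$. By Kasparov's stabilization theorem \cite{Ka}, $H$ is an orthogonal summand of $l^2(A)$, so we may take $H=l^2(A)$, with basis $(e_n)$.

Let $X_n=\K(A^n,E)$ and $X_n^0=\K(A^n,N)$. We regard $X_n^{**}$ as a corner of $\K(E\oplus A^n)^{**}$. If $p$ is the closed projection of $N$, then $(X_n^0)^{**}=(1-p)X_n^{**}$. The lifts of $\phi|_{A^n}$ form a coset of $X_n^0$. Any such lift $Y$ satisfies $\|pYv\|=\|\phi(v)\|\le\|v\|$ for $v\in A^n$. Hence $\|pY\|\le1$, by Kaplansky's density theorem. Let $\iota:A^n\to A^{n+1}$ be the inclusion.

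\emph{Claim.} If $Y$ lifts $\phi|_{A^n}$, $\|Y\|^2\le1+\eta$ and $\delta>0$, then $\phi|_{A^{n+1}}$ has a lift $Y'$ with $\|Y'\|^2\le1+\delta$ and $\|Y'\iota-Y\|\le\sqrt\eta+\delta$.

Choose any lift $Z\in X_{n+1}$ with $Z\iota=Y$, and put $a=pZ$ and $b=(1-p)Y$. Then $\|a\|\le1$ and $b^*b\le\iota^*(1+\eta-a^*a)\iota$. So $b=c(1+\eta-a^*a)^{1/2}\iota$ for some contraction $c\in(1-p)X_{n+1}^{**}$. The element
$$
Z'=a+c(1-a^*a)^{1/2}\in Z+(X_{n+1}^0)^{**}
$$
satisfies $\|Z'\|\le1$ and $\|Z'\iota-Y\|\le\sqrt\eta$. Consider two convex subsets of $X_{n+1}\oplus X_n$: the set $\{(W,W\iota-Y):W\in Z+X^0_{n+1}\}$, and the product of the closed balls of radii $1$ and $\sqrt\eta$. The pair $(Z',Z'\iota-Y)$ lies in the weak$^*$ closure of both. By the Hahn--Banach theorem the two sets are at distance zero, and the claim follows.

Starting from $Y_0=0$, we obtain lifts $Y_n$ of $\phi|_{A^n}$ with $\|Y_n\|^2\le1+4^{-n}$ and $\|Y_{n+1}\iota-Y_n\|\le2^{1-n}$. Then $Se_k=\lim_nY_ne_k$ defines a contractive lift. No lift has norm smaller than $\|\phi\|$.
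\end{proof}

\begin{df}
Let $A_d$ be the ideal generated by the projections $e\in A$ with $eAe=\mathbb Ce$. It is the largest ideal isomorphic to an algebra of compact operators, and it contains every finite-dimensional hereditary subalgebra. A Hilbert $A$-module $H$ is \emph{essentially countably generated} if $H/HA_d$ is countably generated. For separable $A$ this means that $H/HA_d$ is separable.
\end{df}

\begin{prop}\label{Pess}
An essentially countably generated Hilbert module has the form $H_c\oplus H_d$, with $H_c$ countably generated and $H_d=H_dA_d$. It is projective.
\end{prop}

\begin{proof}
Submodules of Hilbert $A_d$-modules are orthogonal summands \cite{Ma}. So for $N\subset E$ we have $EA_d=NA_d\oplus N'$ for some submodule $N'$. Moreover $N'\perp N$, since the inner products lie in $A_d$ and annihilate $A_d$.

Apply this to a countably generated $H_c\subset H$ for which $H_c+HA_d$ is dense. This gives the decomposition. Next, a map $H_d\to E/N$ takes values in the image of $EA_d$, and the quotient map carries $N'$ isometrically onto that image. So $H_d$ is projective, as in \cite{FP}. By Theorem \ref{Tlift}, so is $H_c\oplus H_d$.
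\end{proof}

\section{Uncountable direct sums}

We now show that countability cannot be dropped from Theorem \ref{Tlift}.

\begin{lem}\label{Lsum}
Let $H=\bigoplus_{i\in I}H_i$ be an orthogonal direct sum, and let $b\in A_+$ and $\delta>0$ satisfy $\dist(b,A_d)>2\delta$. Suppose that for uncountably many $i$ there is $x_i\in H_i$ with $\|x_i\|\le1$ and $\|\la x_i,x_i\ra-b\|\le\delta$. Then $H$ is not projective.
\end{lem}

\begin{proof}
Since $(b-2\delta)_+\notin A_d$, the hereditary subalgebra it generates is infinite dimensional. It therefore contains mutually orthogonal positive elements $a_1,a_2,\dots$ of norm one. We have $a_nba_n\ge2\delta a_n^2$, so $\|a_nb\|\ge2\delta$.

Let $I_0$ consist of $\aleph_1$ of the given indices, and choose distinct $r_i\in\{0,1\}^{\N}$ for $i\in I_0$. Let $W$ be the countable set of finite binary words. We work in the Hilbert $\tilde A^{**}$-module of weak$^*$ square summable families indexed by $W\sqcup I_0$, with coordinate vectors $e_w$ and $e_i$. Put
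$$
\eta_i=\sum_{n\ge1}e_{r_i|n}\,a_n+e_i\Big(1-\sum_{n\ge1}a_n^2\Big)^{1/2}.
$$
Then $\la\eta_i,\eta_i\ra=1$ and $\la e_w,\eta_i\ra\in A$. For $i\ne j$, $\la\eta_i,\eta_j\ra$ is a finite sum of elements $a_n^2$. So the closed $\tilde A$-span $E$ of the $e_w$ and the $\eta_i$ is a Hilbert $\tilde A$-module. It contains $N=l^2(W,\tilde A)$.

Finitely many of the $\eta_i$ become mutually orthogonal, with norms at most one, when sufficiently many initial terms are deleted from each. Hence $(c_i)\mapsto\sum\eta_ic_i+N$ is a contraction from $l^2(I_0,\tilde A)$ to $E/N$. Composing it with $x\mapsto(\la x_i,x\ra)_i$ gives a map $\phi:H\to E/N$ with $\phi(x_i)=\eta_i\la x_i,x_i\ra+N$.

Suppose that $S$ lifts $\phi$. The coordinates of an element of $N$ tend to zero in norm. So for each $i\in I_0$ and all large $n$,
$$
\|\la e_{r_i|n},Sx_i\ra-a_nb\|<3\delta/2 .
$$
A single word $w=r_i|n$ must serve for infinitely many $i$. Summing over $m$ of these gives
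$$
m\delta/2\le\Big\|\Big\la e_w,S\sum x_i\Big\ra\Big\|\le\|S\|\sqrt m ,
$$
which is false for large $m$.
\end{proof}

\begin{thm}\label{Tfree}
For any $C^*$-algebra $A$ the following are equivalent.

(1) Every Hilbert $A$-module is projective.

(2) The kernel of every surjective map between Hilbert $A$-modules is topologically complemented.

(3) $l^2(I,A)$ is projective for some uncountable set $I$.

(4) $A$ is isomorphic to an algebra of compact operators.
\end{thm}

\begin{proof}
The implications (4) $\Rightarrow$ (1) $\Leftrightarrow$ (2) are in \cite{FP}, and follow from Proposition \ref{Pess} and Lemma \ref{Lequiv}. That (1) implies (3) is trivial. If (4) fails, choose a positive contraction $b\notin A_d$. Apply Lemma \ref{Lsum}, with $x_i$ equal to $b^{1/2}$ in the $i$-th coordinate, to see that (3) fails.
\end{proof}

In particular, Problem 1.4 of \cite{FP} has a negative answer.

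\begin{cor}\label{Cframe}
Let $A$ be separable and let $H=\bigoplus_iH_i$ with each $H_i$ countably generated. Then $H$ is projective if and only if it is essentially countably generated.
\end{cor}

\begin{proof}
One direction is Proposition \ref{Pess}. If $H$ is not essentially countably generated, then uncountably many $H_i$ contain a unit vector $x_i$ with $b_i=\la x_i,x_i\ra\notin A_d$. For some $\delta>0$, uncountably many $b_i$ satisfy $\dist(b_i,A_d)>2\delta$. By separability, uncountably many of these lie within $\delta$ of one of them. Now Lemma \ref{Lsum} applies.
\end{proof}

\begin{rem}
(1) The corollary covers modules with a standard frame \cite{FL}. Such a frame generates the module, and each of its members is orthogonal to all but countably many others. So it splits into mutually orthogonal countable families.

(2) Separability is needed in the corollary. Let $A$ be an uncountable $c_0$-sum of copies of $C[0,1]$. Then $A_d=0$ and $A$ is not countably generated. It is projective, since the optimal lifts on the summands have orthogonal central supports and so combine to a bounded map.

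(3) Remark 2.10(3) of \cite{BL} leaves open whether $A$ is always projective as a module over itself. It is when $A$ is $\sigma$-unital, by Theorem \ref{Tlift}, but not in general. Let $X$ be locally compact and not normal, and let $F_0,F_1$ be disjoint closed sets that no continuous function separates. A lift to $C_0(X)$ of the map
$$
C_0(X)\to C_0(F_0\cup F_1),\qquad f\mapsto0\oplus f|_{F_1},
$$
would be multiplication by a continuous function equal to $0$ on $F_0$ and to $1$ on $F_1$.
\end{rem}

\section{Surjections that do not split}

Throughout this section $A$ is separable. The main result is Theorem \ref{Ttwist}, which assumes no direct sum decomposition.

\begin{df}\label{Dfd}
For a nondegenerate representation $\pi$ of $A$ on a Hilbert space $V$, put $H_\pi=H\otimes_\pi V$. By \eqref{Pa}, a map $T$ induces an operator $T_\pi$ with $\|T_\pi\|\le\|T\|$. A submodule $H^0\subset H$ is \emph{faithfully dense} if $H^0_\pi=H_\pi$ for some faithful $\pi$ with $V$ separable. This holds if $H^0\supset HJ$ for an essential ideal $J$: extend to $A$ a faithful nondegenerate representation of $J$.

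A map $\kappa$ from a Hilbert module to a Banach module is \emph{metric} if $\|\kappa(y)\|=\dist(y,\ker\kappa)$ for all $y$. A metric map is a contraction with closed range. Compatible metric maps on an increasing chain of modules extend to a metric map on the completed union, and its kernel is the closure of the union of the kernels.
\end{df}

Until Theorem \ref{Ttwist}, we assume that $A$ is unital, that $H^0$ is faithfully dense in $H$ with respect to $(\pi,V)$, and that $Q=H/H^0$ is not separable. Let $q:H\to Q$ be the quotient map.

\begin{lem}\label{Lnodes}
Let $M\subset H$ be a separable submodule. There are a state $\rho$ of $A$, an element $x\in H$, unit vectors $\xi_n\in V$ and elements $z_n\in H^0$ such that:

(1) $\rho(\la x,x\ra)=1$, and $\rho(\la x,y\ra)=0$ for all $y\in H^0$;

(2) $\la\xi_n,\pi(a)\xi_n\ra\to\rho(a)$ for all $a\in A$, and $\|z_n\otimes\xi_n-x\otimes\xi_n\|\to0$;

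(3) $(c_n)\mapsto\sum z_nc_n$ is an adjointable contraction $Z$ from $l^2(A)$ to the submodule $M'$ generated by $M$ and the $z_n$.
\end{lem}

\begin{proof}
The closure $L$ of $M+H^0$ is a proper submodule, so some pure state of $\K(H)$ vanishes on $\K(L)$. Thus there are an irreducible representation $\sigma$ of $A$ and a unit vector $v\in H_\sigma$ orthogonal to $L_\sigma$. Fix a unit vector $\Omega$ in the space of $\sigma$, with vector state $\rho$. Kadison's transitivity theorem, applied to $\K(H\oplus A)$, gives $x\in H$ with $\|x\|=1$ and $x\otimes\Omega=v$. Then $\sigma(\la y,x\ra)\Omega=0$ for $y\in L$, and (1) follows.

As $\rho$ is pure and $\pi$ is faithful, $\rho$ is the limit of vector states given by a sequence $\zeta_k\in V$ \cite[3.4.1]{Di}. Hence $\|\pi(\la y,x\ra)\zeta_k\|\to0$ for $y\in L$.

Let $\mathcal F\subset L$ be finite and $\ep>0$. Take $\xi=\zeta_k$ and $z'=ux$, with $u$ in an approximate identity of $\K(H^0)$. Note that $u_\pi\to1$ strongly. So, choosing first $k$ and then $u$ large, we can arrange that
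$$
\|z'\otimes\xi-x\otimes\xi\|<\ep\quad\text{and}\quad\la\xi,\pi(b)\xi\ra<\ep^4,\quad\text{where }b=\sum_{y\in\mathcal F}\la z',y\ra\la y,z'\ra .
$$
Put $z=z'(1-b/\ep^2)_+\in H^0$. Then $\|z\|\le1$, $\|\la y,z\ra\|\le\ep$ for $y\in\mathcal F$, and $\|z\otimes\xi-x\otimes\xi\|<2\ep$.

Do this for $n=1,2,\dots$, with $k\ge n$ and $\ep=8^{-n}$. Let $\mathcal F$ consist of $z_1,\dots,z_{n-1}$ and the first $n$ terms of a dense sequence in $M$. Put $\xi_n=\xi$ and $z_n=(1-2^{-n})z$. Then (2) holds. Also
$$
\sum_m\|\la z_m,z_n\ra\|\le1-2^{-n}+n8^{-n}\le1,
$$
so $Z$ is a contraction by Schur's test. Finally, $\sum_n\|\la z_n,y\ra\|<\infty$ for $y$ in a generating subset of $M'$, so $Z$ has an adjoint.
\end{proof}

\begin{con}\label{Con}
Choose an increasing chain $(H_\alpha)_{\alpha<\omega_1}$ of separable submodules of $H$, continuous at limit ordinals and with $H_0\subset H^0$, as follows.
\begin{itemize}
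\item Each $q|_{H_\alpha}$ is metric. This is achieved by adding countably many elements of $H^0$ at successor steps.
\item For each limit ordinal $\beta$, apply Lemma \ref{Lnodes} to $M=H_\beta$, obtaining $\rho_\beta$, $x_\beta$, $\xi_{\beta,n}$ and $z_{\beta,n}$. Put $x_\beta$ and all $z_{\beta,n}$ into $H_{\beta+1}$.
\item If $Q$ has density character $\aleph_1$, arrange that $Q=\bigcup_\alpha q(H_\alpha)$.
\end{itemize}
Let $P_\alpha$ be the projection of $H_\pi$ onto $(H_\alpha)_\pi$. For each limit $\beta$ choose a ladder $\nu(\beta,0)<\nu(\beta,1)<\cdots$ with supremum $\beta$, such that
\begin{equation}\label{ladder}
\|(P_\beta-P_{\nu(\beta,n-1)})(x_\beta\otimes\xi_{\beta,n})\|<1/n\qquad(n\ge1).
\end{equation}

We now build an increasing chain of separable Hilbert modules $E_\alpha$, with compatible metric maps $\kappa:E_\alpha\to Q$ of range $q(H_\alpha)$. Put $E_0=H_0$, and take completed unions at limit ordinals.

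Given $E_\alpha$, we choose below a contraction $R:E_\alpha\to H_{\alpha+1}$ with $qR=\kappa$. Then we choose a separable Hilbert module $D$ and a map $d:E_\alpha\to D$ such that $(R,d)$ preserves inner products. For example, $D$ can be the Hausdorff completion of $E_\alpha$ for the form $\la y,y'\ra-\la Ry,Ry'\ra$, which is positive by \eqref{Pa}. Put
$$
E_{\alpha+1}=H_{\alpha+1}\oplus D\oplus A,\qquad\kappa(x,y,a)=q(x),
$$
and embed $E_\alpha$ by $(R,d,0)$. The element $e_\alpha=(0,0,1)$ is orthogonal to $E_\alpha$ and lies in $\ker\kappa$.

It remains to choose $R$. Theorem \ref{Tlift} gives a \emph{contraction} $R_0:E_\alpha\to H_\alpha$ with $qR_0=\kappa$. If $\alpha$ is not a limit, take $R=R_0$.

Let $\alpha=\beta$ be a limit. The elements $e_{\nu(\beta,n)}$, $n\ge1$, are orthonormal, and each $E_\gamma$ with $\gamma<\beta$ is orthogonal to all but finitely many of them. So they generate an orthogonal summand of $E_\beta$, which we identify with $l^2(A)$. Let $\Pi$ be the projection onto it. With $Z$ and $M'$ as in Lemma \ref{Lnodes}, put
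\begin{equation}\label{twist}
R=(1-ZZ^*)^{1/2}R_0(1-\Pi)+Z\Pi:\ E_\beta\to M'\subset H_{\beta+1}.
\end{equation}
This is a contraction, because the row $[(1-ZZ^*)^{1/2},\,Z]$ is a coisometry. Since $qZ=0$ and $\kappa\Pi=0$, we have $qR=\kappa$. Moreover,
\begin{equation}\label{node}
Re_{\nu(\beta,n)}=z_{\beta,n}.
\end{equation}
Finally, put $E=\bigcup_\alpha E_\alpha$.
\end{con}

\begin{prop}\label{Pnolift}
Let $E'\supset E$ be a Hilbert module and let $\kappa':E'\to Q$ be a contraction extending $\kappa$. There is no map $S:H\to E'$ with $\kappa'S=q$.
\end{prop}

\begin{proof}
Suppose that $S$ is such a map. Let $P'_\alpha$ be the projection of $E'_\pi$ onto $(E_\alpha)_\pi$. Put $P=\sup P_\alpha$, $P'=\sup P'_\alpha$ and $T=P'S_\pi P$. The two chains of projections are continuous and have separable ranges. Closing off under $T$ and $T^*$ gives a closed unbounded set $C\subset\omega_1$ with $TP_\delta=P'_\delta T$ for $\delta\in C$.

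Fix a limit point $\beta$ of $C$. We drop $\beta$ from the notation for $\rho$, $\xi_n$, $z_n$ and $\nu(n)$. Put
$$
u_n=x_\beta\otimes\xi_n,\qquad f_n=e_{\nu(n)}\otimes\xi_n .
$$
For infinitely many $n$ there is $\delta\in C$ with $\nu(n-1)\le\delta\le\nu(n)$. Then $f_n=(P'_\beta-P'_\delta)f_n$, and \eqref{ladder} gives
\begin{equation}\label{small}
|\la f_n,Tu_n\ra|=|\la f_n,T(P_\beta-P_\delta)u_n\ra|\le\|S\|/n .
\end{equation}

Now let $y_\beta=(x_\beta,0,0)\in E_{\beta+1}$. By \eqref{node} and Lemma \ref{Lnodes}(2),
$$
\la f_n,y_\beta\otimes\xi_n\ra=\la z_n\otimes\xi_n,u_n\ra\to1 .
$$
Since $\|f_n\|=1$ and $\|y_\beta\otimes\xi_n\|\to1$, it follows that $\|f_n-y_\beta\otimes\xi_n\|\to0$. Hence
$$
\la f_n,Tu_n\ra=\la f_n,Sx_\beta\otimes\xi_n\ra\longrightarrow\rho(\la y_\beta,Sx_\beta\ra).
$$
We show that this limit is $1$, which contradicts \eqref{small}.

By Lemma \ref{Lnodes}(1), the formula $\lambda(q(x))=\rho(\la x_\beta,x\ra)$ defines a linear functional on $Q$. Let $y\in E'$. By Theorem \ref{Tlift}, the restriction of $\kappa'$ to $\overline{yA}$ lifts to a contraction $R'$ into $H$. So, by \eqref{Pa},
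$$
|\lambda\kappa'(y)|^2=|\rho(\la x_\beta,R'y\ra)|^2\le\rho(\la y,y\ra).
$$
Thus $\lambda\kappa'$ has norm at most one for the semi-inner product $\rho(\la\cdot,\cdot\ra)$. It takes the value $1$ at the unit vector $y_\beta$, so it equals $\rho(\la y_\beta,\cdot\ra)$. Therefore $\rho(\la y_\beta,Sx_\beta\ra)=\lambda(q(x_\beta))=1$.
\end{proof}

\begin{thm}\label{Ttwist}
Let $A$ be a separable $C^*$-algebra and $H$ a Hilbert $A$-module. Suppose that $H$ has a faithfully dense submodule $H^0$ such that $H/H^0$ has density character $\aleph_1$. Then $H$ is not projective.
\end{thm}

\begin{proof}
Replace $A$ by $\tilde A$. In Construction \ref{Con} the map $\kappa$ is onto, so $Q=E/\ker\kappa$. By Proposition \ref{Pnolift}, $q$ has no lift. Now use Lemma \ref{Lequiv}.
\end{proof}

\section{Hilbert modules over type I algebras}

The following lemma reduces the classification problem to modules of cardinality at most $\mathfrak c=2^{\aleph_0}$.

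\begin{lem}\label{Lsummand}
Let $A$ be separable. Every subset of a Hilbert $A$-module $H$ of cardinality at most $\mathfrak c$ lies in an orthogonal summand of cardinality at most $\mathfrak c$.
\end{lem}

\begin{proof}
There are at most $\mathfrak c$ functions from a countable set to $A$. So a closing-off argument of length $\omega_1$ gives a submodule $G$ of cardinality at most $\mathfrak c$ that contains the given set and has the following property. For every countable $Y\subset G$, $k\in\N$ and $x\in H$ with $\|x\|\le k$, there is $x'\in G$ with $\|x'\|\le k$ and $\la y,x'\ra=\la y,x\ra$ for all $y\in Y$.

Fix a faithful representation $\pi$ on a separable space $V$. Identify each $x\in H$ isometrically with the operator $\xi\mapsto x\otimes\xi$ from $V$ to $H_\pi$. Let $P$ be the projection onto $G_\pi$, and fix $x\in H$. The range of $Px$ is separable. So some countable $Y\subset G$ generates a submodule $G'$ with $Px=P'x$, where $P'$ is the projection onto $G'_\pi$.

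Choose inductively a bounded sequence $x_n\in G$ with $\la y,x_n\ra=\la y,x\ra$ for $y\in Y\cup\{x_1,\dots,x_{n-1}\}$. Then $P'x_n=P'x$, and for $m<n$,
$$
x_m^*x_n=x_m^*x=x_m^*P'x=x_m^*P'x_n .
$$
So the operators $(1-P')x_n$ have mutually orthogonal ranges. The averages of $x_1,\dots,x_n$ therefore converge in norm to $P'x=Px$. Hence $Px\in G$, and $x-Px$ is orthogonal to $G$.
\end{proof}

\begin{thm}\label{TtypeI}
Let $A$ be a separable $C^*$-algebra of type I and $H$ a Hilbert $A$-module. Suppose that $H$ is generated by $\aleph_1$ elements, or that the continuum hypothesis holds. Then $H$ is projective if and only if it is essentially countably generated.
\end{thm}

\begin{proof}
One direction is Proposition \ref{Pess}. Suppose that $H$ is projective and that $H/HA_d$ is not separable. Under the continuum hypothesis, Lemma \ref{Lsummand} gives a summand of cardinality $\aleph_1$ with the same two properties. So in either case we may assume that $H$ has density character $\aleph_1$. By Theorem \ref{Ttwist}, $H/HJ$ is then separable for every essential ideal $J$.

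Let $(\pi_n)$ be a faithful sequence of irreducible representations of $A$. If $\pi_n(A_d)\ne0$, then $(HA_d)_{\pi_n}=H_{\pi_n}$. If $\pi_n(A_d)=0$, then $\ker\pi_n$ is essential. Indeed, otherwise $\pi_n$ would map its annihilator isomorphically onto a nonzero ideal of $\pi_n(A)$. Since $A$ is of type I, that ideal contains the compact operators, and their preimage in the annihilator would lie in $A_d$.

So there is a separable submodule $H'$ with $H'_{\pi_n}=H_{\pi_n}$ whenever $\pi_n(A_d)=0$. The closure $H^0$ of $H'+HA_d$ is faithfully dense with respect to $\bigoplus\pi_n$, and $H/H^0$ is not separable. This contradicts Theorem \ref{Ttwist}.
\end{proof}

\section{Continuous fields of Hilbert spaces}

In this section we remove all restrictions on cardinality when $A$ is commutative. The main result is Theorem \ref{Tcomm}.

Let $X$ be a compact metric space. We view a Hilbert $C(X)$-module $H$ as a continuous field of Hilbert spaces $H_t$ \cite[Chapter 10]{Di}. For closed $F\subset X$ we write $H|_F=H/HC_0(X\setminus F)$. If $N$ is a submodule, the function $t\mapsto\dist(x(t),N_t)$ is upper semicontinuous, and its supremum is $\dist(x,N)$. Its value at $t$ is $\inf\{\|xf+N\|:f(t)=1\}$. Hence an isometry between quotient modules induces isometries between their fibres.

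\begin{lem}\label{Lrest}
If $H$ is projective over $C(X)$ and $F\subset X$ is closed and nonempty, then $H|_F$ is projective over $C(F)$.
\end{lem}

\begin{proof}
There is a positive linear extension operator $s:C(F)\to C(X)$ \cite{Du}. Given a Hilbert $C(F)$-module $E$, let $\hat E$ be the Hausdorff completion of $E\odot C(X)$ for the form $\la y\otimes f,y'\otimes f'\ra=\bar f\,s(\la y,y'\ra)f'$. Then $\hat E|_F=E$. Given $\phi:H|_F\to E/N$, lift the composite map $H\to E/N$ to $\hat E$, and restrict the lift to $F$.
\end{proof}

\begin{lem}\label{Lthin}
Let $H$ be a projective Hilbert $C(X)$-module.

(1) If $t$ is not isolated, then $H_t$ is separable.

(2) If $X$ has no isolated points and $F$ is closed and nowhere dense, then $H|_F$ is separable.
\end{lem}

\begin{proof}
(1) Otherwise, let $H^0$ be the preimage in $H$ of a closed subspace of $H_t$ of codimension $\aleph_1$. It contains $HC_0(X\setminus\{t\})$, so Theorem \ref{Ttwist} gives a contradiction.

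(2) By Theorem \ref{Ttwist}, the density character of $H|_F$ is not $\aleph_1$. Suppose that it is at least $\aleph_2$. Then there are $x_i\in H$, $i<\omega_2$, with $\|(x_i-x_j)|_F\|\ge1$ for $i\ne j$.

Choose pairwise disjoint finite sets $\Delta_n\subset X\setminus F$ at Hausdorff distance less than $1/n$ from $F$. By (1) there is a sequence $(h_k)$ in $H$ whose image in each $H|_{\Delta_n}$ is dense. For all $i$ and $n$ there are thus integers $k(i,n)$ and $g_i(n)\ge n$ such that
\begin{equation}\label{near}
\|x_i(t)-h_{k(i,n)}(t)\|<1/n\quad\text{whenever }\dist(t,\Delta_n)<1/g_i(n).
\end{equation}

There is $g:\N\to\N$ such that uncountably many $i$ satisfy $g_i(n)\le g(n)$ for infinitely many $n$. Indeed, suppose that no $g_j$ with $j<\omega_1$ has this property. Then all but $\aleph_1$ of the $g_i$ eventually exceed each of these $g_j$, and any such $g_i$ has the property. We may assume that $g(n)\ge n$.

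The set $\bigcup\Delta_n$ is discrete, and $X$ has no isolated points. So we can choose pairwise disjoint Cantor sets $C_s\subset X\setminus F$, for $s\in\bigcup\Delta_n$, with $C_s$ in the open ball of radius $1/g(n)$ about $s\in\Delta_n$. Map $C_s$ continuously onto $\{t\in F:\dist(t,s)\le1/n\}$. Together with the identity on $F$, these maps form a continuous retraction $r$ of the closed set $F'=F\cup\bigcup_sC_s$ onto $F$. For every $n$ it maps $C^{(n)}=\bigcup_{s\in\Delta_n}C_s$ onto $F$.

Let $E$ be the pullback of $H|_F$ along $r$, so that $E|_F=H|_F$. By Lemma \ref{Lrest}, the restriction map $H|_{F'}\to E|_F$ has a lift $S:H|_{F'}\to E$. The section $Sx_i-x_i\circ r$ vanishes on $F$, so its norm on $C^{(n)}$ tends to zero.

For uncountably many $i$ we can now choose $n>8\|S\|$ for which this norm is less than $1/4$ and $g_i(n)\le g(n)$. Two distinct indices $i,j$ must share the same $n$ and the same $k(i,n)$. By \eqref{near},
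$$
\|x_i(r(t))-x_j(r(t))\|\le\tfrac12+2\|S\|/n<\tfrac34\qquad(t\in C^{(n)}).
$$
This contradicts $\|(x_i-x_j)|_F\|\ge1$.
\end{proof}

To deal with the remaining case we continue Construction \ref{Con} beyond $\omega_1$. This requires adjointable lifts. The next lemma holds over any $C^*$-algebra. The middle part of its proof is Brown's noncommutative Urysohn lemma \cite[Section 3]{Br}, and we include the argument for completeness.

\begin{lem}\label{Ladj}
Let $G_1,G_2$ be countably generated Hilbert modules, and let $\kappa_i:G_i\to Q$ be metric maps with the same range. There is an adjointable contraction $R:G_1\to G_2$ with $\kappa_2R=\kappa_1$ and $\kappa_1R^*=\kappa_2$. For any such $R$, the unitary
$$
U=\begin{pmatrix}R&(1-RR^*)^{1/2}\\(1-R^*R)^{1/2}&-R^*\end{pmatrix}:G_1\oplus G_2\to G_2\oplus G_1
$$
satisfies $(\kappa_2\oplus0)U=\kappa_1\oplus0$.
\end{lem}

\begin{proof}
Put $G=G_1\oplus G_2$ and $B=\K(G)$. Let
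$$
G_\pm=\{(y_1,y_2):\kappa_1(y_1)=\pm\kappa_2(y_2)\},
$$
with closed projections $p_\pm$. Theorem \ref{Tlift} gives contractions $R_1:G_1\to G_2$ and $R_2:G_2\to G_1$ with $\kappa_2R_1=\kappa_1$ and $\kappa_1R_2=\kappa_2$. The contraction $T(y_1,y_2)=(R_2y_2,R_1y_1)$ satisfies $(1\pm T)G\subset G_\pm$. Regard $T$ as a left multiplier of $B$ \cite{Lin}, so that $T\in B^{**}$. Then $p_\pm T=\mp p_\pm$, and since $\|T\|\le1$, also $Tp_\pm=\mp p_\pm$. Computing $p_+Tp_-$ in two ways gives $p_+p_-=0$.

Let $e\in B$ be a strictly positive contraction. We construct increasing sequences of positive elements $a_n\in\K(G_+)$ and $b_n\in\K(G_-)$ such that $c_n=1-a_n-b_n$ is positive and invertible and $\|ec_ne\|\to0$. Start with $a_0=b_0=0$.

Given $c=c_n$, we have $p_+cp_-=0$. Let $s$ be the range projection of $c^{1/2}p_-$. Then $c=c^{1/2}sc^{1/2}+c^{1/2}(1-s)c^{1/2}$, where $p_+$ annihilates the first term and $p_-$ annihilates the second. So $c$ is a weak$^*$ limit of sums $a+b$ with $0\le a\in\K(G_+)$ and $0\le b\in\K(G_-)$. It is also a weak$^*$ limit of elements $c^{1/2}uc^{1/2}$, with $u$ in an approximate identity of $B$. Let $0<\ep<\|c^{-1}\|^{-1}$. By the Hahn--Banach theorem there are such $a,b$ and a positive contraction $u\in B$ with
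$$
\|a+b-c^{1/2}uc^{1/2}\|<\ep^2,\qquad\|ec^{1/2}(1-u)c^{1/2}e\|<\ep .
$$
Put $a_{n+1}=a_n+(1-\ep)a$ and $b_{n+1}=b_n+(1-\ep)b$. Then $c_{n+1}\ge\ep c-\ep^2$, so $c_{n+1}$ is positive and invertible. Also $\|ec_{n+1}e\|<3\ep$. Taking $\ep<1/(n+1)$ completes the step.

Since $0\le a_m-a_n\le c_n$ for $m\ge n$, the sequence $a_n$ converges strictly to an adjointable $h$ with $0\le h\le1$, and $b_n\to1-h$. So $hG\subset G_+$ and $(1-h)G\subset G_-$. Let $R$ be the corner of the self-adjoint contraction $2h-1$ that maps $G_1$ to $G_2$. Write $(2h-1)(y,0)=(y',Ry)$. The two inclusions give $\kappa_2(Ry)=\kappa_1(y)\pm\kappa_1(y')$ for both signs. Hence $\kappa_2R=\kappa_1$. In the same way, $\kappa_1R^*=\kappa_2$.

Finally, $\kappa_2(1-RR^*)=0$. So $\kappa_2(1-RR^*)^{1/2}=0$, which proves the last assertion.
\end{proof}

\begin{lem}\label{Lext}
Let $H$ be a Hilbert $C(X)$-module such that $H|_F$ is separable for every closed nowhere dense $F$. Let $H^0$ be a separable submodule with $H^0_t=H_t$ for all $t$ in a countable dense set $\Delta$, and let $q:H\to Q=H/H^0$ be the quotient map. Suppose that $\kappa:E\to Q$ is metric and that $\ker\kappa$ is an orthogonal direct sum of separable modules.

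Then, for each $x\in H$, $\kappa$ has a metric extension $\hat\kappa:\hat E\to Q$ whose range contains $q(x)$, and whose kernel is the orthogonal sum of $\ker\kappa$ and a separable module.
\end{lem}

\begin{proof}
The sets $F_k=\{t:\dist(x(t),H^0_t)\ge1/k\}$ are closed and miss $\Delta$, so they are nowhere dense. Put $\Sigma=\bigcup F_k$. As each $H|_{F_k}$ is separable, there is a separable submodule $E'\subset E$ such that the closure of $q^{-1}\kappa(E')$ has the same fibres as $q^{-1}\kappa(E)$ over $\Sigma$.

Each element of $E$ is orthogonal to all but countably many summands of $\ker\kappa$, as one sees by evaluating on $\Delta$. Add to $E'$ those summands that are not orthogonal to it. Then $\ker\kappa=(\ker\kappa\cap E')\oplus N$ with $N\perp E'$. Consequently $\kappa|_{E'}$ is metric, and $H'=q^{-1}\kappa(E')$ is a separable submodule of $H$. Since $E/(E'\oplus N)\cong q^{-1}\kappa(E)/H'$, we have $E_t=E'_t\oplus N_t$ for $t\in\Sigma$.

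Replace $E$ and $E'$ by $E\oplus H'$ and $E'\oplus H'$, extending $\kappa$ by zero. This adds one separable summand to the kernel. By Lemma \ref{Ladj}, we may now identify $E'$ with $H'\oplus D$ for some module $D$, in such a way that $\kappa|_{E'}=q\oplus0$. In particular, $H'\subset E$ and $\ker\kappa=H^0\oplus D\oplus N$.

Let $H''\subset H$ be generated by $H'$ and $x$. We glue $E$ and $H''$ along $H'$. Put
$$
\hat E_t=E_t\oplus(H''_t\ominus H'_t),
$$
and regard both $E_t$ and $H''_t$ as subspaces of $\hat E_t$. Then
\begin{equation}\label{fibres}
\begin{aligned}
&H''_t=H'_t\ \text{ and }\ \hat E_t=E_t&&(t\notin\Sigma),\\
&\hat E_t=H''_t\oplus D_t\oplus N_t&&(t\in\Sigma).
\end{aligned}
\end{equation}

We check that $t\mapsto\la z(t),y(t)\ra$ is continuous at each $t_0$, for $z\in H''$ and $y\in E$. If $t_0\notin\Sigma$, then $z$ agrees at $t_0$ with some $z'\in H'$. So the function differs from the continuous function $\la z',y\ra$ by a term that tends to zero at $t_0$. If $t_0\in\Sigma$, then $y$ agrees at $t_0$ with some $y_1+y_2$, where $y_1\in H'$ and $y_2\in D\oplus N$. As $y_2(t)\perp H''_t$ for all $t$, the function differs from $\la z,y_1\ra$ by such a term.

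The sections $y+z$ therefore complete to a Hilbert module $\hat E\supset E$. Put $\hat\kappa(y+z)=\kappa(y)+q(z)$. In both cases of \eqref{fibres}, the image of this element in $H_t/H^0_t$ has norm $\dist(y(t)+z(t),(\ker\kappa)_t)$. Taking suprema over $t$ shows that $\hat\kappa$ is well defined and metric, with kernel $\ker\kappa$.
\end{proof}

\begin{thm}\label{Tcomm}
Let $A$ be a separable commutative $C^*$-algebra. A Hilbert $A$-module $H$ is projective if and only if it is essentially countably generated. Equivalently, its restriction to the non-isolated points of the spectrum is separable.
\end{thm}

\begin{proof}
One direction is Proposition \ref{Pess}. Let $H$ be projective, and write $\tilde A=C(X)$. Then $H/HA_d$ is the restriction of $H$ to the non-isolated points of $X$. Let $Y$ be the perfect kernel of $X$. The set $X\setminus Y$ is countable, and by Lemma \ref{Lthin}(1) the fibres at its non-isolated points are separable. So it suffices to show that $H|_Y$ is separable. By Lemma \ref{Lrest}, we may assume that $X$ has no isolated points.

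Suppose that $H$ is not separable. By Lemma \ref{Lthin}, there are $H^0$ and $\Delta$ satisfying the hypotheses of Lemma \ref{Lext}. Then $H^0$ is faithfully dense and $Q=H/H^0$ is not separable.

Carry out Construction \ref{Con} with $H_0=H^0$. At each step, take $R_0$ from Lemma \ref{Ladj}. At a limit step $\beta$ we have $M'=H_\beta$. So the map $R$ of \eqref{twist} is an adjointable map into $H_\beta$, and
$$
\kappa R^*=\kappa(1-\Pi)R_0^*(1-ZZ^*)^{1/2}+\kappa Z^*=q .
$$
At every step choose $D=E_\alpha$ and $d=(1-R^*R)^{1/2}$. With $U$ as in Lemma \ref{Ladj}, the kernel of $\kappa$ on $E_{\alpha+1}$ is
$$
H^0\oplus D\oplus e_\alpha A=U\big(\ker\kappa|_{E_\alpha}\oplus H_\alpha\big)\oplus e_\alpha A .
$$
This is the orthogonal sum of the previous kernel and a separable module. Hence the kernel of $\kappa$ on $E$ is an orthogonal direct sum of separable modules.

Now well-order $H$ and apply Lemma \ref{Lext} to its elements in turn, taking completed unions at limit stages. The hypotheses of that lemma are preserved at every stage. We obtain a Hilbert module $E'\supset E$ and a metric surjection $\kappa':E'\to Q$ extending $\kappa$. Since $H$ is projective, there is $S:H\to E'$ with $\kappa'S=q$. This contradicts Proposition \ref{Pnolift}.
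\end{proof}

\begin{rem}\label{Ropen}
We do not know whether every projective Hilbert module over every separable $C^*$-algebra is essentially countably generated. Nor do we know whether the continuum hypothesis can be removed from Theorem \ref{TtypeI}. By Lemma \ref{Lsummand}, it suffices to consider modules of cardinality at most $\mathfrak c$. By Corollary \ref{Cframe}, a counterexample has no standard frame. By the proof of Theorem \ref{TtypeI}, a counterexample with $\aleph_1$ generators has $H_\pi$ nonseparable for some irreducible $\pi$ that vanishes on $A_d$ and whose kernel is not essential. The first case left open is that of simple algebras not of type I.
\end{rem}

\end{document}
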